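# Generic existence of transmission eigenvalues by scaling the potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hitrik, Krupchyk, Ola and Päivärinta proved that a trace attached to the interior transmission problem for an elliptic operator is nonzero for an open dense set of potentials. Their proof uses analytic continuation in a Banach space of potentials. We give a short proof from one identity: along every ray $s\mapsto sV$, the trace is an affine function with positive slope. They used the theorem to obtain a transmission eigenvalue for generic potentials. By a separate elementary argument, we obtain infinitely many real ones for every potential.

## 1. Statements and earlier work

Let $\Omega\subset\mathbb R^n$ be a nonempty bounded open set. Let
$$P=P(D)=\sum_{|\alpha|\le m}a_\alpha D^\alpha,\qquad D=-i\nabla,$$
be an elliptic operator of order $m\ge2$ with constant real coefficients. Put $H=H^m_0(\Omega)$, and write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2=L^2(\Omega)$.

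Given a positive potential $V$, a number $\lambda\ne0$ is a *transmission eigenvalue* if there are $v,w\in L^2_{\rm loc}(\Omega)$, both nonzero, with
$$(P-\lambda)v=0,\qquad (P-\lambda(1+V))w=0\quad\text{in }\Omega,\qquad v-w\in H. \tag{1}$$

Fix $N\ge m$, and give
$$\mathcal E=\{V\in C^N(\overline\Omega,\mathbb R): V>0\text{ on }\overline\Omega\}$$
the $C^N$ topology. For $V\in\mathcal E$ put
$$q=1/V,\qquad A_q=PqP,\qquad B_q=qP+Pq+P.$$
For $f\in L^2$, let $A_q^{-1}f$ be the unique $u\in H$ with $PqPu=f$ in $\Omega$. Finally, set
$$\tau(V)=\operatorname{tr}(B_qA_q^{-1}),\qquad \beta(V)=\operatorname{tr}(PA_q^{-1}).$$
The proof below shows that these objects are well defined.

In [6], the boundary is smooth, $N$ is large, and $A_q$ has domain $H^{2m}(\Omega)\cap H$. The inverse used there gives a solution in $H$ of $PqPu=f$, so it agrees with ours by uniqueness.

**Theorem 1.** *Suppose that $m>n$ and $P(\xi)\ge0$ on $\mathbb R^n$. Then $\tau$ and $\beta$ are continuous on $\mathcal E$, and for all $V\in\mathcal E$ and $s>0$,*
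$$\tau(sV)=\tau(V)+(s-1)\beta(V),\qquad \beta(V)>0. \tag{2}$$
*Consequently $\mathcal F=\{V\in\mathcal E:\tau(V)\neq0\}$ is open and dense in $\mathcal E$, and it omits at most one point of each ray $\{sV:s>0\}$.*

That $\mathcal F$ is open and dense is the main theorem of Hitrik, Krupchyk, Ola and Päivärinta [6, Theorem 4.1]. By linearizing (1) and applying Lidskii's theorem, they deduce that each $V\in\mathcal F$ has a possibly complex transmission eigenvalue. This consequence is contained in our second result, which needs neither $m>n$ nor $P\ge0$.

**Theorem 2.** *Let $V$ be measurable and bounded between two positive constants. Then there are real transmission eigenvalues $\lambda_j$ with $|\lambda_j|\to\infty$.*

### Earlier work

The only earlier proof of the trace theorem that I know is the one in [6]. It obtains openness from trace-norm estimates involving $A_q^{-1/2}$. For density, it extends $\tau$ to complex potentials and proves holomorphy on complex lines by a series converging in trace norm. It then passes to analyticity on a Banach space, and applies the identity theorem on the connected set $\mathcal E$, starting from $\tau(1)>0$.

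For $P=-\Delta$, Päivärinta and Sylvester [7] proved the existence of real transmission eigenvalues for sufficiently large potentials. Cakoni, Gintides and Haddar [1] obtained infinitely many without a size restriction. Serov and Sylvester [8] allowed degenerate and singular potentials and gave a lower bound for the counting function. See [2] for a recent survey.

For general $P$, the paper [5] obtains infinitely many real eigenvalues under the hypothesis that constant potentials on all balls have one. It verifies this hypothesis for $\Delta^2$ in $\mathbb R^3$ using Bessel functions. The biharmonic case is also studied in [3].

### What is new

The identity (2) replaces the entire analyticity argument. It also gives a stronger conclusion, since it shows that there is at most one exceptional potential on each ray. Openness follows by factoring out a single trace class operator that does not depend on $V$.

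The complete proof of Theorem 1, including its preliminaries, is Section 2. It uses Fourier series, the spectral theorem for compact self-adjoint operators, and the basic properties of the trace [9]. It uses no result of [5] or [6], no complex analysis, no elliptic regularity and no smoothness of $\partial\Omega$.

Theorem 2 is proved in Section 3 and is not needed for Theorem 1. Its min–max scheme is that of [1, 5, 7]. The change is to test with modulated bump functions instead of eigenfunctions of balls, which removes the hypothesis of [5] for elliptic $P$. I have not found the statement in this generality in the literature.

## 2. Proof of Theorem 1

Let $J:H\to L^2$ be the inclusion, and let $S:H\to L^2$ be the bounded operator $Su=Pu$. Their Hilbert space adjoints map $L^2$ to $H$.

We need three standard facts, which all follow from one Fourier expansion. Shifting a lattice off the zeros of a symbol is a known device; compare Hähner [4].

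**Lemma 3.**

(a) *The norm $\|Pu\|$ is equivalent to the Sobolev norm on $H$.*

(b) *$J$ is compact, and it is trace class if $m>n$.*

(c) *If $P(\xi)\ge0$ on $\mathbb R^n$, then $(Pu,u)>0$ for $0\ne u\in H$.*

*Proof.* Place $\Omega$ in a cube $Q$ of side $L$, and extend functions by zero. The real zero set of $P$ has measure zero, so some translate $\Lambda$ of the countable set $(2\pi/L)\mathbb Z^n$ avoids it. Together with ellipticity, this gives $c>0$ with
$$|P(\xi)|\ge c(1+|\xi|)^m\qquad(\xi\in\Lambda). \tag{3}$$

The functions $e_\xi=L^{-n/2}e^{ix\cdot\xi}$, $\xi\in\Lambda$, form an orthonormal basis of $L^2(Q)$. For $u\in H$ and $|\alpha|\le m$, integration by parts gives $(D^\alpha u,e_\xi)=\xi^\alpha(u,e_\xi)$. Parseval's identity and (3) now give (a) and (c). Moreover,
$$Ju=\sum_{\xi\in\Lambda}\frac{(Pu,e_\xi)}{P(\xi)}\,e_\xi|_\Omega .$$
Thus $J$ factors, by bounded maps, through the diagonal operator on $\ell^2(\Lambda)$ with entries $1/P(\xi)$. By (3), these entries tend to zero, and they are absolutely summable if $m>n$. This gives (b). ∎

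**Step 1: continuity.** By (a), the bounded self-adjoint operator $M_q=S^*qS$ on $H$ is coercive, hence invertible. For $u\in H$ and $f\in L^2$, the equation $PqPu=f$ says that $(qSu,S\varphi)=(f,J\varphi)$ for all $\varphi\in H$. This is the equation $M_qu=J^*f$. Hence
$$A_q^{-1}=M_q^{-1}J^*,\qquad B_qA_q^{-1}=(B_qM_q^{-1})J^*,\qquad PA_q^{-1}=(SM_q^{-1})J^*. \tag{4}$$

The bounded operators $M_q:H\to H$ and $B_q:H\to L^2$ depend continuously on $V\in\mathcal E$ in operator norm. For $B_q$ this is Leibniz's rule, since $N\ge m$. Inversion is norm continuous, so the two factors in parentheses in (4) are norm continuous in $V$.

The remaining factor $J^*$ is fixed, and it is trace class by (b). Since
$$|\operatorname{tr}(XJ^*)|\le\|X\|_{H\to L^2}\,\|J^*\|_{\rm tr},$$
the functions $\tau$ and $\beta$ are well defined and continuous. In particular, $\mathcal F$ is open.

**Step 2: scaling.** Replacing $V$ by $sV$ replaces $q$ by $q/s$. From the definitions,
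$$A_{q/s}^{-1}=sA_q^{-1},\qquad sB_{q/s}=B_q+(s-1)P.$$
Therefore
$$B_{q/s}A_{q/s}^{-1}=B_qA_q^{-1}+(s-1)PA_q^{-1}.$$
Taking traces gives the identity in (2).

**Step 3: the slope is positive.** As an operator on $L^2$, the inverse $A_q^{-1}$ equals $JM_q^{-1}J^*$. It is therefore compact, self-adjoint and nonnegative. It is also injective, because $PqPA_q^{-1}f=f$. So $L^2$ has an orthonormal basis $(\varphi_j)$ with $A_q^{-1}\varphi_j=\mu_j\varphi_j$ and $\mu_j>0$. Each $\varphi_j$ lies in $H$, and (c) gives
$$\beta(V)=\sum_j\mu_j\,(P\varphi_j,\varphi_j)>0 .$$

By (2), $\tau(sV)$ vanishes for at most one $s>0$. Since $sV\to V$ in $C^N$ as $s\to1$, the set $\mathcal F$ is dense. This proves Theorem 1. ∎

**Remark (bounded potentials).** Integration by parts and cyclicity of the trace give
$$\tau(V)=\operatorname{tr}_H\big(M_q^{-1}(J^*qS+S^*qJ+J^*S)\big).$$
The right side is defined whenever $V$ is measurable and bounded between positive constants. It is continuous in the $L^\infty$ norm, since each term contains $J$ or $J^*$. It satisfies (2) with slope $\operatorname{tr}_H(M_q^{-1}J^*S)=\beta(V)$, and Step 3 is unchanged. So Theorem 1 also holds for these potentials, in the $L^\infty$ topology.

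## 3. Proof of Theorem 2

Problem (1) is unchanged when $(P,\lambda)$ is replaced by $(-P,-\lambda)$. We may therefore assume that the principal symbol of $P$ is positive at some $\omega\in\mathbb R^n$.

**Step 1: a family of compact operators.** For real $\lambda$, consider the Hermitian form
$$h_\lambda(u,\varphi)=\big(q(P-\lambda)u-\lambda u,\ (P-\lambda)\varphi\big),\qquad u,\varphi\in H.$$
By Lemma 3(a), $h_0$ is an equivalent inner product on $H$. Expanding gives $h_\lambda(u,\varphi)=h_0(u-K_\lambda u,\varphi)$, where
$$K_\lambda=M_q^{-1}\big[\lambda(J^*qS+S^*qJ+J^*S)-\lambda^2J^*(1+q)J\big].$$
The operator $K_\lambda$ is self-adjoint for $h_0$, and it is compact by Lemma 3(b). For $j\ge1$ put
$$\kappa_j(\lambda)=\sup_{\substack{E\subset H\\ \dim E=j}}\ \min_{0\ne u\in E}\frac{h_0(K_\lambda u,u)}{h_0(u,u)} .$$
By the min–max principle, $\kappa_j(\lambda)$ is an eigenvalue of $K_\lambda$ whenever it is positive, and $\kappa_j(\lambda)\to0$ as $j\to\infty$. Also, with operator norms taken for $h_0$,
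$$\kappa_j(0)=0,\qquad |\kappa_j(\lambda)-\kappa_j(\mu)|\le\|K_\lambda-K_\mu\|. \tag{5}$$

**Step 2: each $\kappa_j$ takes the value $1$.** Fix a $j$-dimensional space $E\subset C_c^\infty(\Omega)$, and let $\varepsilon=\frac12\operatorname{ess\,inf}V$. For large $r$ and for $\varphi\in E$ with $\|\varphi\|=1$, put
$$\lambda=\frac{P(r\omega)}{1+\varepsilon},\qquad u=e^{ir\omega\cdot x}\varphi .$$
Then $\lambda$ is positive and comparable to $r^m$. Since $P(D+r\omega)\varphi=P(r\omega)\varphi+O(r^{m-1})$ in $L^2$, we have
$$\lambda^{-1}e^{-ir\omega\cdot x}(P-\lambda)u=\varepsilon\varphi+O(1/r)\quad\text{in }L^2.$$
The error is uniform in $\varphi$ because $E$ is finite dimensional. Hence
$$\lambda^{-2}h_\lambda(u,u)=\int_\Omega\varepsilon(\varepsilon q-1)|\varphi|^2\,dx+O(1/r)\le-\frac\varepsilon2+O(1/r).$$

For large $r$, the form $h_\lambda$ is thus negative definite on the $j$-dimensional space $e^{ir\omega\cdot x}E$. This gives $\kappa_j(\lambda)>1$. By (5) and the intermediate value theorem, $\kappa_j(\lambda_j)=1$ for some $\lambda_j>0$.

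If a subsequence of $(\lambda_j)$ had a finite limit $\mu$, then along it
$$1\le\kappa_j(\mu)+\|K_{\lambda_j}-K_\mu\|\to0,$$
which is impossible. So $\lambda_j\to\infty$.

**Step 3: the eigenfunctions.** Let $\lambda=\lambda_j$, and choose $0\ne u\in H$ with $K_\lambda u=u$. Define $v,w\in L^2$ by
$$w=q(P-\lambda)u,\qquad v=w-\lambda u .$$
For every test function $\varphi$ we have $(v,(P-\lambda)\varphi)=h_\lambda(u,\varphi)=0$. Thus $(P-\lambda)v=0$, and consequently
$$(P-\lambda)w=\lambda(P-\lambda)u=\lambda Vw .$$
Since $v-w=-\lambda u\in H\setminus\{0\}$, the pair $(v,w)$ is a nonzero solution of (1).

**Step 4: neither component vanishes.** If one of $v,w$ were zero, the other would be a nonzero $f\in H$ with $|Pf|\le C|f|$ almost everywhere. An identity of Trèves [10] excludes this. We recall its proof.

For $t>0$, let $Z_k=D_k+itx_k$, with formal adjoint $Z_k^\dagger=D_k-itx_k$. Each of these two families commutes, and $[Z_k^\dagger,Z_l]=2t\delta_{kl}$. These are the commutation relations of $2t\,\partial/\partial z_k$ and $z_l$. So Leibniz's formula gives
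$$P(Z^\dagger)P(Z)=\sum_\alpha\frac{(2t)^{|\alpha|}}{\alpha!}\,P^{(\alpha)}(Z)\,P^{(\alpha)}(Z^\dagger),\qquad P^{(\alpha)}=\partial_\xi^\alpha P .$$
For $g\in C_c^\infty(\Omega)$, and by density for $g\in H$, it follows that
$$\|P(Z)g\|^2=\sum_\alpha\frac{(2t)^{|\alpha|}}{\alpha!}\,\|P^{(\alpha)}(Z^\dagger)g\|^2\ge c\,t^m\|g\|^2 .$$
For the inequality, keep one term with $|\alpha|=m$ and $a_\alpha\ne0$. The constant $c>0$ does not depend on $t$.

Now take $g=e^{t|x|^2/2}f\in H$. Then $P(Z)g=e^{t|x|^2/2}Pf$, so $c\,t^m\|g\|^2\le C^2\|g\|^2$. For large $t$ this forces $f=0$, a contradiction. Hence every $\lambda_j$ is a transmission eigenvalue. ∎
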